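\documentclass[reqno]{amsart}
\title{Higher differentials of Sinha's spectral sequence for long knots in codimension one and the absolute Galois group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tot}{\operatorname{Tot}}
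\newcommand{\run}{\operatorname{run}}
\newcommand{\hd}{\operatorname{top}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\begin{abstract}
We determine which differentials of Sinha's spectral sequence for long knots in codimension one are non-zero over a field of characteristic $2$ or $3$. In characteristic $2$ every $d_r$ is non-zero, and in characteristic $3$ the differential $d_r$ is non-zero exactly when $r$ is odd. In characteristic $p\geq 5$ we prove that $d_{1+n(p-1)}$ is non-zero for all $n\geq 1$ outside an explicit set of eight values. Thus the sequence degenerates at no finite page in any positive characteristic. We also bound the page on which each row disappears, show that the bound is attained, and compute the first non-zero differential of Turchin's divided product $\langle Z_1,Z_{p-1}\rangle$ for every prime $p$, which answers a question of Moriya. The classes which persist for a long time are obtained from the action of the absolute Galois group of $\QQ$ on pro-$p$ braid groups.
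\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Sinha \cite{sinha} constructed a cosimplicial space $\KK_d^\bullet$ out of compactified configuration spaces of $\RR^d$. For $d\geq 4$ its totalization is the space of long knots in $\RR^d$ modulo immersions, and its cohomology spectral sequence collapses rationally at the second page \cite{LTV}. Much less is known at a prime $p$. For $d\geq 3$, Boavida de Brito and Horel \cite{BH} used a Galois action to show that a higher differential can be non-zero only if its length has the form $1+n(d-1)(p-1)$. Marino and Salvatore \cite{MS} found by computer a non-zero $d_3$ for $d=3$ and $p=2$.

This paper is about the case $d=2$ of codimension one, where the sequence is an invariant of the map from the little intervals operad to the little $2$-disks operad. Turchin and Willwacher \cite{TW} showed that $d_3\neq 0$ in characteristic $0$. In positive characteristic, a theorem of Goodwillie \cite{goodwillie} implies that the limit of the sequence is trivial, as was observed by Salvatore (see \cite{moriya,MS}). So there are higher differentials, but this argument does not say which. The closest earlier work is that of Moriya \cite{moriya}. He proved that $d_2\neq 0$ in characteristic $2$ (a fact implicit in Salvatore's work \cite{salvatore}), that $d_2$ vanishes in bidegree $(-4,2)$ in the other characteristics, and that $d_3\neq 0$ in characteristic $3$. We extend each of these three statements to all pages, and we treat the other primes.

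\begin{thm}[Proposition \ref{Peven} and Theorems \ref{Tch2}, \ref{Todd}, \ref{Td9}]\label{Tmain}
Let $\EE_r^{-s,q}$ be the cohomology spectral sequence of $\KK_2^\bullet$ over a field of characteristic $p$.
\begin{enumerate}
\item If $p=2$, then $d_r\neq 0$ for every $r\geq 2$.
\item If $p\neq 2$, then $d_r=0$ for every even $r$.
\item If $p=3$, then $d_r\neq 0$ for every odd $r\geq 3$.
\item If $p\geq 5$, then $d_{1+n(p-1)}\neq 0$ for every positive integer
\[
n\notin\{2,4,6,7,9,10,12,15\}.
\]
If $p$ does not divide the class number of $\QQ(\cos(2\pi/p))$, the same holds for every positive integer $n\notin\{2,4,6\}$.
\end{enumerate}
\end{thm}

Part 2 is an easy consequence of a symmetry, and its case $r=2$ is announced in \cite{moriya}. The hypothesis at the end of part 4 is Vandiver's conjecture for $p$.

The second theorem locates the differentials. Let $g_{ij}$ be the standard generators of the cohomology of the configuration spaces, let $Z_m=g_{12}g_{13}\cdots g_{1,m+1}$, and let $\langle Z_a,Z_b\rangle$ be Turchin's divided product \cite{turchin} (see Definition \ref{Ddivided}).

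\begin{thm}[Theorems \ref{Tbound}, \ref{Tdivided}, \ref{Tch2} and \ref{Todd}]\label{Tmain2}
Suppose that the characteristic $p$ is positive.
\begin{enumerate}
\item If $q\geq 1$ and $r\geq (p-1)q+2$, then $\EE_r^{-s,q}=0$ for all $s$.
\item The image of $d_{(p-1)q+1}$ in the row $q$ is non-zero, so that the bound of part 1 is optimal, for every $q\geq 1$ if $p=2$, for every $q\neq 4$ if $p=3$, and for every $q=n$ allowed in Theorem \ref{Tmain} (4) if $p\geq 5$.
\item Let $m=p^k$ with $k\geq 0$, let $a,b\geq 1$ satisfy $a+b=pm$, and put $r=(p-1)m+1$. Then $\langle Z_a,Z_b\rangle$ persists to $\EE_r$, the class $Z_m$ is non-zero in $\EE_r$, and
\[
d_r\langle Z_a,Z_b\rangle=\pm\frac1p\binom{pm}{a}Z_m .
\]
In particular, $d_p\langle Z_1,Z_{p-1}\rangle=\pm g_{12}\neq 0$ for every prime $p$.
\end{enumerate}
\end{thm}

Up to reversing the order of the vertices, the two non-zero differentials of \cite{moriya} are the cases $p=2,3$ of the last formula. The differentials of $\langle Z_1,Z_{p-1}\rangle$ for other primes are asked for in the introduction of that paper.

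Moriya constructs bounding chains in Thom spaces of fat diagonals. Our method is different: we squeeze the life span of a class between two estimates. The upper estimate is Theorem \ref{Tmain2} (1). It is an effective form of Goodwillie's theorem, it holds in negative total degrees for any cosimplicial space, and it comes from the identity $a^p=a$ for cochains. We do not claim this mechanism as new; compare the relation between differentials and Steenrod operations in \cite{dwyer}. The lower estimate is the main point. A Galois element $\sigma$ gives a solution $f_\sigma$ of the pentagon equation in a pro-$p$ braid group. Suppose that $\sigma$ acts trivially below order $n$. We interpolate the solutions $f_{\sigma^a}$ for $0\leq a<p$ by a polynomial and differentiate it. The result solves the linearized pentagon equation below order $pn$, and so gives a class in the row $n$ which persists to the last page allowed by the upper estimate. It remains to find Galois elements with non-zero leading term modulo $p$ in the required orders. Thus the Galois group, which forces differentials to vanish in \cite{BH}, produces them in codimension one.

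In characteristic $0$, the relation between this spectral sequence and the Grothendieck--Teichm\"uller Lie algebra is known from \cite{TW}. The description of the Galois action and the bracket of leading terms are due to Drinfeld and Ihara \cite{drinfeld,iharaICM,iharaGT}. The pentagon equation and Ihara's bracket in characteristic $2$ also occur in recent work on the Deligne--Drinfeld conjecture \cite{willwacher,markarian}, which we do not use.

For $p\geq 5$ our answer is not complete. We do not decide the exceptional values of $n$ in Theorem \ref{Tmain} (4), nor the odd lengths $r\not\equiv 1 \pmod{p-1}$. We prove nothing about codimension $\geq 2$.

The paper is organized as follows. In section \ref{Smodel} we describe the spectral sequence by the augmentation filtration of pure braid groups. Section \ref{Svanish} contains the vanishing results, and section \ref{Sdivided} the computation on divided products. In section \ref{SGalois} we turn Galois elements into differentials, and in section \ref{Sleading} we construct the required elements. One differential in characteristic $3$, namely $d_9$, is not reached in this way, and we treat it in section \ref{Sd9}.

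\subsection{Notation and Terminology}\label{SSNT}
\begin{enumerate}
\item Each group $\EE_1^{-s,q}$ is finite dimensional, and the sequence commutes with extension of the base field. So, unless we say otherwise, the coefficient ring $\kk$ is $\FF_p$.
\item The dual homology spectral sequence is written $\EE^r_{s,q}$. The differentials are
\[
d^r:\EE^r_{s,q}\to\EE^r_{s+r,q+r-1},\qquad d_r:\EE_r^{-s-r,q+r-1}\to\EE_r^{-s,q},
\]
and they are transposes of each other up to sign. In both sequences we call $q$ the {\em row} and $q-s$ the {\em total degree}.
\item An element of the second page {\em persists to} the $r$-th page if the differentials of length less than $r$ vanish on it. Its image on the $r$-th page may be zero. If $z\in\EE^2$ persists to $\EE^r$, and $v\in\EE_2$ persists to $\EE_r$ with image zero, then $\langle v,z\rangle=0$.
\item $N$ denotes normalization, in the simplicial or the cosimplicial direction or in both.
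\end{enumerate}

\section{Braid group model $\TT$}\label{Smodel}
We write $\KK^\bullet=\KK_2^\bullet$. The space $\KK^s$ is homotopy equivalent to the ordered configuration space of $s$ points in $\RR^2$. Its cohomology is the exterior algebra on classes $g_{ij}=g_{ji}$ of degree one modulo the 3-term relation, and its Poincar\'e polynomial is $\prod_{j<s}(1+jt)$ \cite{arnold}. The normalized $\EE_1$-page is the quotient by the monomials which miss a vertex. The differential $d_1$ is the alternating sum of the maps which identify two adjacent vertices, with $g_{ii}=0$. Apart from the unit in bidegree $(0,0)$, which splits off, the sequence lies in negative total degrees and in the rows $q\geq 1$.

\begin{defi}\label{Dmodel}
\begin{enumerate}
\item The map from the associative operad makes $\KK^\bullet$ a pointed cosimplicial space. Its fundamental groups are the pure braid groups $P_s$, with the standard generators $x_{ij}$. The coface $\delta^i:P_s\to P_{s+1}$ doubles the $i$-th strand for $1\leq i\leq s$, and adds a trivial strand at one end for $i=0,s+1$. The codegeneracies delete strands. We put $\delta=\sum_i(-1)^i\delta^i$.
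\item $I_s$ is the augmentation ideal of $\kk[P_s]$, and $t_{ij}\in I_s/I_s^2$ is the class of $x_{ij}-1$. We filter $I_s$ by its powers, and call the filtration degree the {\em weight}.
\item $B_s$ is the normalized bar complex of $\kk[P_s]$. Its part of degree $j$ is $I_s^{\otimes j}$. We filter it by total weight, and write $F^qB_s$ for the part of weight $\geq q$.
\item $(\TT,D)$ is the product total complex of the double complex $N B_\bullet$, with the induced filtration $F^q\TT$. The summand $N^s(I_\bullet^{\otimes j})$ has degree $j-s$.
\end{enumerate}
\end{defi}

Since each $\KK^s$ is connected and aspherical, $\KK^\bullet$ is connected with the classifying space of $P_\bullet$ by natural termwise equivalences. So $\EE^r$ is the spectral sequence of $NB_\bullet$ filtered by $s$.

Let $\ft_s$ be the Lie ring generated by $t_{ij}=t_{ji}$ with the relations $[t_{ij},t_{kl}]=0$ and $[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. The following lemma is well known.

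\begin{lem}\label{Lkoszul}
Let $\kk$ be $\ZZ$ or a field. Then $\gr\kk[P_s]=U(\ft_s)\otimes\kk$. The homology of $\gr^qB_s$ is concentrated in degree $q$, and the projection $I_s^{\otimes q}\to(I_s/I_s^2)^{\otimes q}$ induces an isomorphism $H_q(P_s)\cong H_q(\gr^qB_s)$.
\end{lem}
\begin{proof}
By \cite{kohno,FR}, $\ft_s$ is the graded Lie ring of the lower central series of $P_s$, and it is an iterated semidirect product of free Lie rings of ranks $1,\dots,s-1$ generated in weight one. The surjection $U(\ft_s)\to\gr\ZZ[P_s]$ is rationally an isomorphism \cite{quillen} and its source is torsion free. This proves the first claim.

Thus $\gr B_s$ computes the homology of $\ft_s$. By the Hochschild--Serre spectral sequence, this homology is free, its weight equals its degree, and its Poincar\'e polynomial is $\prod_{j<s}(1+jt)$. The map $H_q(P_s)\to (I_s/I_s^2)^{\otimes q}$ is dual to the cup product of $q$ classes of degree one, so it is injective over any field. A comparison of ranks proves the last claim over fields, and hence over $\ZZ$.
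\end{proof}

\begin{lem}\label{Lweight}
We have $\EE^2_{s,q}=H_{q-s}(\gr^q\TT)$. An element $z$ of this group persists to $\EE^r$ if and only if it has a representative $c\in F^q\TT$ with $Dc\in F^{q+r-1}\TT$. In that case $Dc$ represents $\pm d^rz$.
\end{lem}
\begin{proof}
Let $W^qB_s\subset B_s$ consist of the cycles of degree $q$ and all chains of higher degree. The induced filtration of $\TT$ is the d\'ecalage of the filtration by $s$, so the statement holds with $W$ in place of $F$ \cite[1.3.3--1.3.4]{deligne}. We have $W^qB_s\subset F^qB_s$, and the inclusion is a quasi-isomorphism on graded quotients by Lemma \ref{Lkoszul}. For $w>q$, the complexes $W^qB_s/W^wB_s$ and $F^qB_s/F^wB_s$ vanish in degrees above $w$. Hence $W^q\TT/W^w\TT\to F^q\TT/F^w\TT$ is a quasi-isomorphism, and the statement carries over to $F$.
\end{proof}

The bar differential vanishes on chains of degree one. So $a\mapsto[a]$ is, up to a shift, a filtered map of complexes from $(NI_\bullet,\delta)$ to $\TT$. It induces maps
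\[
\iota:H^s(\gr^qI_\bullet)\longrightarrow\EE^2_{q+s-1,q}.
\]

\begin{lem}\label{Llow}
Let $q\geq 1$.
\begin{enumerate}
\item The map $\iota$ is bijective for $s=2$ and injective for $s=3$.
\item If $q$ is a power of $p$, then $\EE^2_{q+1,q}$ is one dimensional and spanned by $\xi_q:=\iota(t_{12}^q)$. Otherwise $\EE^2_{q+1,q}=0$.
\item If $q$ is not a power of $p$, then $\delta(t_{12}^q)$ has non-zero image under the homomorphism $U(\ft_3)\otimes\kk\to\kk[t_{13},t_{23}]$ which kills $t_{12}$.
\end{enumerate}
\end{lem}
Part 2 is due to Turchin \cite{turchin}. Here and below, $1=p^0$ counts as a power of $p$.
\begin{proof}
We have $I_0=I_1=0$. By the Eilenberg--Zilber theorem, the cohomology of the cosimplicial vector space $(\gr I_\bullet)^{\otimes j}$ vanishes in degrees less than $2j$. So the quotient of $\gr^q\TT$ by its part of bar degree one has homology only in total degrees $\leq -2$. The long exact sequence gives part 1.

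The space $\gr^qI_2$ is spanned by $t_{12}^q$, and
\begin{equation}\label{Edelta}
\delta(t_{12}^q)=\bigl(t_{23}^q+(t_{12}+t_{13})^q\bigr)-\bigl(t_{12}^q+(t_{13}+t_{23})^q\bigr).
\end{equation}
The element $t_{12}+t_{13}+t_{23}$ is central. If $q$ is a power of $p$, both brackets are therefore equal to its $q$-th power. Otherwise the image $t_{13}^q+t_{23}^q-(t_{13}+t_{23})^q$ of (\ref{Edelta}) is a non-zero polynomial.
\end{proof}

\section{Vanishing of differentials and of rows}\label{Svanish}

\begin{prop}\label{Peven}
Over a field of characteristic $\neq 2$, we have $d_r=0$ for every even $r$.
\end{prop}
\begin{proof}
The reflection of $\RR^2$ which fixes the direction of doubling is an automorphism of $\KK^\bullet$. It sends $g_{ij}$ to $-g_{ij}$, so it acts on the row $q$ by $(-1)^q$. It commutes with $d_r$, which changes the row by $r-1$.
\end{proof}

Let $X^\bullet$ be a cosimplicial simplicial set, and let $A$ be the algebra of $\FF_p$-valued functions on its simplices. It is a commutative algebra with a simplicial index $s$ and a cosimplicial index $j$, and $a^p=a$ for each of its elements. The cohomology spectral sequence of $X^\bullet$ is that of the double complex $NA$. We write the total differential as $D=\delta+d$, where $\delta$ lowers $s$, $d$ raises the row $j$, and the two anticommute.

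By the Dold--Kan correspondence, double complexes of this shape are equivalent to simplicial cosimplicial vector spaces $V$. We apply the symmetric power $\Sym^k$ to $V$ termwise. A linear map $V\to A$ induces a map $\Sym^kV\to A$ by multiplication.

\begin{lem}\label{Lsym}
Suppose that $NV$ and $NV'$ lie in the rows $\leq q$.
\begin{enumerate}
\item $N\Sym^kV$ lies in the rows $\leq kq$.
\item If $V\to V'$ induces an isomorphism on the $\delta$-homology of the normalizations, then $\tot N\Sym^kV\to\tot N\Sym^kV'$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The normalization of $V^{\otimes k}$ vanishes above the row $kq$, and $\Sym^kV$ is a quotient of $V^{\otimes k}$. This is part 1. In part 2, for each fixed cosimplicial index the map $V\to V'$ is a weak equivalence of simplicial vector spaces, hence a simplicial homotopy equivalence. The functor $\Sym^k$ preserves these. So we get an isomorphism on the $\delta$-homology of each row, and there are finitely many rows.
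\end{proof}

\begin{defi}\label{DV}
Let $b\geq1$ and $q\geq 0$. We define $V(b,q)$ by its normalization. This has a basis consisting of $a_j$ in position $(s,j)=(b+j,j)$ for $0\leq j\leq q$, and of $\delta a_j$ for $1\leq j\leq q$. The differentials are determined by
\[
\delta a_0=0,\qquad da_{j-1}=-\delta a_j,\qquad da_q=0 .
\]
So a map $V(b,q)\to A$ is the same as a cocycle $a=a_0+\cdots+a_q$ of $\tot NA$ of degree $-b$ lying in the rows $\leq q$. The space $V(b,0)$ is the simplicial vector space $K(\FF_p,b)$, constant in the cosimplicial direction. The projection $V(b,q)\to V(b,0)$ is an isomorphism on $\delta$-homology.
\end{defi}

\begin{lem}\label{Lfrob}
If a cocycle $a$ of $\tot NA$ has negative degree and lies in the rows $\leq q$, then $a=Dh$ for some $h$ lying in the rows $\leq pq$.
\end{lem}
\begin{proof}
Let $V=V(b,q)\to A$ classify $a$. The Frobenius map $\mathrm{Fr}:V\to\Sym^pV$, $v\mapsto v^p$, is $\FF_p$-linear and natural. Its composition with $\Sym^pV\to A$ is the original map. By Lemma \ref{Lsym} (1), it is enough to show that $\mathrm{Fr}(a)$ is a coboundary in $\tot N\Sym^pV$. By Lemma \ref{Lsym} (2), we may replace $V$ by $K=K(\FF_p,b)$. Then $\mathrm{Fr}(a)$ is the image of the element $a_0^{\otimes p}\in(K^{\otimes p})_b$, all of whose faces vanish. This element is a boundary, because the homotopy of $K^{\otimes p}$ is concentrated in degree $pb>b$.
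\end{proof}

\begin{thm}\label{Tbound}
In the mod $p$ cohomology spectral sequence of any cosimplicial space, $E_r^{-s,q}=0$ whenever $s>q$ and $r\geq(p-1)q+2$. In particular, Theorem \ref{Tmain2} (1) holds.
\end{thm}
\begin{proof}
Since $r\geq q+2$, an element of $E_r^{-s,q}$ is represented by a total cocycle $a$ in the rows $\leq q$. Take $h$ as in Lemma \ref{Lfrob}. It has total degree $q-s-1$, so its components have simplicial index at most $s+(p-1)q+1$. Hence $a$ represents zero on the page $(p-1)q+2$.
\end{proof}

\section{Computation of differentials on divided products}\label{Sdivided}
In this section we prove Theorem \ref{Tmain2} (3).

\begin{defi}[\cite{turchin}]\label{Ddivided}
For a set $S=\{i_0<\cdots<i_a\}$, put $Z(S)=g_{i_0i_1}\cdots g_{i_0i_a}$, and put $Z_a=Z(\{1,\dots,a+1\})$. For $a,b\geq1$, set
\[
\langle Z_a,Z_b\rangle=\sum\sgn(S,T)\,Z(S)Z(T)\ \in\ \EE_1^{-(a+b+2),a+b}.
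\]
The sum runs over the decompositions $\{1,\dots,a+b+2\}=S\sqcup T$ with $1\in S$ and $\#S=a+1$, and $\sgn(S,T)$ is the sign of the shuffle.
\end{defi}

\begin{lem}[\cite{turchin}]\label{Ld1}
Over $\ZZ$, we have $d_1Z_a=0$ and $d_1\langle Z_a,Z_b\rangle=\pm\binom{a+b}{a}Z_{a+b}$.
\end{lem}
\begin{proof}
Identifying two adjacent vertices of $S$ kills $Z(S)$. If $j\geq 2$, and $j$ and $j+1$ lie in different sets, the term which identifies them cancels with the one for the decomposition in which they are exchanged. There remain the $\binom{a+b}{a}$ terms in which $2\in T$ is identified with $1$. Each of them equals $(-1)^{a+1}Z_{a+b}$.
\end{proof}

\begin{lem}\label{Lpair}
If $m$ is a power of $p$, then $\langle Z_m,\xi_m\rangle=\pm1$.
\end{lem}
\begin{proof}
Let $\pi_i:U(\ft_{j+1})\otimes\kk\to\kk$ be the algebra homomorphism sending $t_{1,i+1}$ to $1$ and the other generators to $0$. Define a functional on $\gr^m(I_{j+1}^{\otimes j})$ by
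\[
\zeta_j[a_1|\cdots|a_j]=\pi_1(a_1)\cdots\pi_j(a_j).
\]
Let $c\in\gr^m(I_j^{\otimes j})$. Then $\zeta_j(\delta^ic)=0$ for $i=0,1,j+1$. For $2\leq i\leq j$, the number $\zeta_j(\delta^ic)$ is the value of $\zeta_{j-1}$ on the face of $c$ which multiplies the entries $i-1$ and $i$. Hence $\zeta=\sum_j\pm\zeta_j$ is a cocycle on $\gr^m\TT$ for a suitable choice of signs. Its restriction to $H_m(P_{m+1})\subset(I_{m+1}/I_{m+1}^2)^{\otimes m}$ is $\pm Z_m$, so it represents $\pm Z_m$. Its value on $[t_{12}^m]$ is $\pm 1$.
\end{proof}

Let $\beta$ be the Bockstein homomorphism of the integral version of $\gr^q\TT$. By Lemma \ref{Lkoszul}, it is also the Bockstein homomorphism of the integral complex $(\EE^1_{*,q},d^1)$.

\begin{lem}\label{Lxi}
Let $m$ be a power of $p$ and $r=(p-1)m+1$. Then $\xi_m$ persists to $\EE^r$, and $d^r\xi_m=\pm\beta\xi_{pm}$.
\end{lem}
\begin{proof}
Put $\ell(u)=\sum_{j=1}^{p-1}(-1)^{j-1}(u-1)^j/j$ and $C(a,b)=((a+b)^p-a^p-b^p)/p$. By the functional equation of the logarithm, we have
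\[
\ell(1+a)+\ell(1+b)-\ell\bigl((1+a)(1+b)\bigr)=(-1)^{p-1}C(a,b)+(\text{terms of degree}>p)
\]
in $\ZZ_{(p)}[a,b]$. Put $u=x_{12}^m$, so that $u-1=(x_{12}-1)^m$. Then $[\ell(u)]\in F^m\TT$ represents $\xi_m$. The products $\delta^0x_{12}\cdot\delta^2x_{12}$ and $\delta^1x_{12}\cdot\delta^3x_{12}$ are both the full twist, which is central in $P_3$. So we may apply the identity above to the commuting pairs $(\delta^0u,\delta^2u)$ and $(\delta^1u,\delta^3u)$, which have the same product. We find that $\delta\ell(u)$ lies in $I_3^{pm}$, with class
\[
\pm\Bigl(C\bigl(t_{23}^m,(t_{12}+t_{13})^m\bigr)-C\bigl(t_{12}^m,(t_{13}+t_{23})^m\bigr)\Bigr).
\]
On the other hand, $((a+b)^{pm}-a^{pm}-b^{pm})/p\equiv C(a^m,b^m)\pmod p$. By the integral form of (\ref{Edelta}), the class above is the reduction of $\pm\delta(t_{12}^{pm})/p$. Now apply Lemma \ref{Lweight}.
\end{proof}

\begin{thm}\label{Tdivided}
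Theorem \ref{Tmain2} (3) holds. In particular, if $m$ is a power of $p$, the image of $d_{(p-1)m+1}$ in the row $m$ is non-zero.
\end{thm}
\begin{proof}
Put $v=\langle Z_a,Z_b\rangle$. It is a $d_1$-cycle modulo $p$ by Lemma \ref{Ld1}. Its differentials land in total degree $-1$. By Lemma \ref{Llow}, the second page vanishes in that degree in the rows strictly between $m$ and $pm$. So $v$ persists to $\EE_r$. By Lemmas \ref{Lpair} and \ref{Lxi}, the class $Z_m$ is non-zero in $\EE_r^{-m-1,m}$, and it spans this group. The coefficient of $Z_m$ in $d_rv$ is, up to sign,
\[
\langle v,d^r\xi_m\rangle=\pm\langle v,\beta\xi_{pm}\rangle=\pm\frac1p\binom{pm}{a}\langle Z_{pm},\xi_{pm}\rangle=\pm\frac1p\binom{pm}{a}.
\]
For $a=m$ this is $\pm\binom{pm-1}{m-1}$, which is prime to $p$.
\end{proof}

\section{Differentials coming from the Galois group}\label{SGalois}
Let $G$ be the absolute Galois group of $\QQ$ and $\Pi$ the free pro-$p$ group on $x,y$. We embed $\Pi$ in $R=\FF_p\langle\!\langle X,Y\rangle\!\rangle$ by $x=1+X$ and $y=1+Y$. Let $J$ be the augmentation ideal of $R$.

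We recall the facts that we need about the action of $G$ on the fundamental group of $\mathbb{P}^1-\{0,1,\infty\}$. An element $\sigma\in G$ has a cyclotomic character $\lambda_\sigma\in\ZZ_p^\times$, and it determines an element $f_\sigma$ of the closed commutator subgroup of $\Pi$. It acts on $\Pi$, and so on $R$, by the automorphism
\[
\alpha_\sigma(x)=x^{\lambda_\sigma},\qquad\alpha_\sigma(y)=f_\sigma^{-1}y^{\lambda_\sigma}f_\sigma .
\]
The following hold \cite{drinfeld,iharaICM,iharaGT}; for (G3) see also \cite{LS}.
\begin{enumerate}
\item[(G1)] $f_{\sigma\tau}=f_\sigma\,\alpha_\sigma(f_\tau)$. For complex conjugation, $(\lambda,f)=(-1,1)$.
\item[(G2)] The element $\Phi=f_\sigma(x_{12},x_{23})$ satisfies the pentagon equation
\[
\delta^3\Phi\cdot\delta^1\Phi=\delta^0\Phi\cdot\delta^2\Phi\cdot\delta^4\Phi
\]
in the pro-$p$ completion of $P_4$.
\item[(G3)] $f_\sigma$ is congruent to $(xyx^{-1}y^{-1})^{\pm(\lambda_\sigma^2-1)/24}$ modulo the third term of the lower central series of $\Pi$.
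\end{enumerate}

\begin{defi}\label{Dlevel}
\begin{enumerate}
\item Define a linear operator on $R$ by $M_\sigma(u)=f_\sigma\alpha_\sigma(u)$. By (G1), $M_{\sigma\tau}=M_\sigma M_\tau$.
\item Let $n\geq1$. We say that $\sigma$ has {\em level $\geq n$} if $(M_\sigma-1)J^i\subset J^{i+n}$ for all $i\geq0$. Then $M_\sigma-1$ induces an operator $S$ of degree $n$ on $\gr R=\FF_p\langle X,Y\rangle$. We call $S$ the {\em symbol} and $\psi=S(1)$ the {\em leading term} of $\sigma$ at level $n$. So $\psi$ is the part of degree $n$ of $f_\sigma$.
\item We say that $n$ is {\em realized} if some element of level $\geq n$ has a non-zero leading term at level $n$.
\end{enumerate}
\end{defi}

Since $f_\sigma$ is in the closed commutator subgroup, a leading term satisfies
\begin{equation}\label{Evanish}
\psi(X,0)=\psi(0,Y)=0 .
\end{equation}

\begin{prop}\label{Pcycle}
Let $\sigma$ have level $\geq n$ and leading term $\psi$. There is an element $\varphi\in N^3I_\bullet$ of weight $\geq n$ whose class in $\gr^nI_3$ is $\psi(t_{12},t_{23})$ and which satisfies $\delta\varphi\in I_4^{pn}$.
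\end{prop}
\begin{proof}
Let $\nu$ be a variable, and put
\[
f(\nu)=\sum_{j=0}^{p-1}\binom{\nu}{j}(M_\sigma-1)^j(1)\ \in R[\nu].
\]
For $a=0,\dots,p-1$ we have $f(a)=M_\sigma^a(1)=f_{\sigma^a}$. The coefficient of $\nu^j$ lies in $J^{jn}$. The constant term is $1$, and the coefficient of $\nu$ is congruent to $\psi$ modulo $J^{n+1}$.

Substitute $x_{12},x_{23}$ for $x,y$ to obtain a polynomial $\Phi(\nu)$ over $\kk[P_3]/I_3^{pn}$. Consider the polynomial
\[
\delta^3\Phi(\nu)\cdot\delta^1\Phi(\nu)-\delta^0\Phi(\nu)\cdot\delta^2\Phi(\nu)\cdot\delta^4\Phi(\nu)
\]
over $\kk[P_4]/I_4^{pn}$. Its coefficient of $\nu^j$ has weight $\geq jn$, so its degree is less than $p$. It vanishes at each $a\in\FF_p$, by (G2) for $\sigma^a$. Hence it is zero. Let $\bar\varphi$ be the coefficient of $\nu$ in $\Phi(\nu)$. The vanishing of the linear term of the polynomial says that $\delta\bar\varphi=0$.

Each codegeneracy sends $\Phi(a)$ to $1$ for all $a$, because $P_2$ is abelian. So it sends $\Phi(\nu)$ to $1$, and $\bar\varphi$ is normalized. As normalization is exact, we can lift $\bar\varphi$ to the required element.
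\end{proof}

\begin{thm}\label{Trealized}
Suppose that $n$ is not a power of $p$, and put $r=(p-1)n+1$. Let $\psi\neq0$ be a leading term at level $n$. Then $z=\iota(\psi(t_{12},t_{23}))$ persists to $\EE^r$, and $d^rz\neq0$. Consequently, if $n$ is realized, the differential
\[
d_r:\EE_r^{-(pn+3),pn}\longrightarrow\EE_r^{-(n+2),n}
\]
is non-zero.
\end{thm}
\begin{proof}
Take $\varphi$ as in Proposition \ref{Pcycle}. The chain $[\varphi]\in F^n\TT$ has its boundary in $F^{pn}\TT$. So $z$ is defined, and it persists to $\EE^r$ by Lemma \ref{Lweight}.

The elements $t_{12},t_{23}$ generate a free subalgebra of $U(\ft_3)\otimes\kk$, so $\psi(t_{12},t_{23})\neq0$. By (\ref{Evanish}) and Lemma \ref{Llow} (3), this element is not a multiple of $\delta(t_{12}^n)$. Thus its cohomology class is non-zero, and $z\neq0$ in $\EE^2$ by Lemma \ref{Llow} (1).

The class $z$ has total degree $-2$. A differential into this degree starts at a multiple of some $\xi_m$, by Lemma \ref{Llow} (2). By Lemma \ref{Lxi} and Theorem \ref{Tbound}, the only non-zero differential on $\xi_m$ lands in the row $pm$. Since $n$ is not a power of $p$, no differential hits $z$. But the row $n$ of $\EE^{r+1}$ is zero by Theorem \ref{Tbound}. Therefore $d^rz\neq0$.
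\end{proof}

\section{Computation of leading terms}\label{Sleading}
By Theorems \ref{Tdivided} and \ref{Trealized}, the image of $d_{(p-1)n+1}$ in the row $n$ is non-zero whenever $n$ is realized or is a power of $p$. In this section we show that most integers are realized.

\subsection{Brackets of leading terms}
For $\psi\in\FF_p\langle X,Y\rangle$, let $\partial_\psi$ be the derivation with $\partial_\psi X=0$ and $\partial_\psi Y=[Y,\psi]$. Put
\[
L_\psi(u)=\psi u+\partial_\psi u,\qquad\{\psi,\phi\}=L_\psi\phi-L_\phi\psi .
\]
This is Ihara's bracket. Let $\nabla_n$ be the derivation with $\nabla_nX=X^{n+1}$ and $\nabla_nY=Y^{n+1}$.

\begin{lem}\label{Lsymbol}
\begin{enumerate}
\item $\sigma$ has level $\geq n$ if and only if $f_\sigma\equiv1$ modulo $J^n$ and $x^{\lambda_\sigma}\equiv x$ modulo $J^{n+1}$. In this case, write $x^{\lambda_\sigma}\equiv x+\eps X^{n+1}$ modulo $J^{n+2}$. Then the symbol is $L_\psi+\eps\nabla_n$, where $\psi$ is the leading term.
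\item The elements of level $\geq n$ form a group, on which the symbol is additive. If $\sigma$ has level $\geq n$ and symbol $S$, then for any $\tau\in G$ the element $\tau\sigma\tau^{-1}$ has level $\geq n$ and symbol $\lambda_\tau^nS$. The element $\sigma^p$ has level $\geq pn$ and symbol $S^p$.
\item If in addition $\sigma'$ has level $\geq n'$ and symbol $S'$, the commutator of $\sigma$ and $\sigma'$ has level $\geq n+n'$ and symbol $[S,S']$.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions in part 1 are necessary, as one sees by applying $M_\sigma$ to $1$ and $X$. If they hold, then
\[
\alpha_\sigma(X)\equiv X+\eps X^{n+1},\qquad\alpha_\sigma(Y)\equiv Y+\eps Y^{n+1}+[Y,\psi]\pmod{J^{n+2}},
\]
which gives the rest of part 1. The operator $M_\tau$ acts on $J^i/J^{i+1}$ by $\lambda_\tau^i$, and this gives the formula for conjugates. The other claims follow from $M_\sigma^p-1=(M_\sigma-1)^p$ and the usual expansion of products and commutators of filtered operators.
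\end{proof}

\begin{defi}\label{Dtype}
\begin{enumerate}
\item $\fh_n$ is the vector space of leading terms of the elements of level $\geq n$ with $\eps=0$. Since a commutator has $\lambda=1$, Lemma \ref{Lsymbol} gives $\{\fh_m,\fh_n\}\subset\fh_{m+n}$.
\item Let $0\neq\psi\in\fh_n$. By (\ref{Evanish}), each monomial of $\psi$ contains $Y$. Let $\run\psi$ be the largest $a$ such that a monomial of $\psi$ begins with $X^a$. Write
\[
\psi=X^{\run\psi}\hd\psi+(\text{monomials beginning with fewer letters }X).
\]
\item We say that $\psi$ is of {\em type I} if the coefficient of $X^{n-1}Y$ is non-zero. Then $\run\psi=n-1\geq1$, and $\hd\psi$ is a multiple of $Y$. We say that $\psi$ is of {\em type II} if $\run\psi\geq1$ and $\hd\psi\notin\FF_p[Y]$.
\end{enumerate}
\end{defi}

The part of a leading term which is linear in $Y$ is a multiple of $(\ad X)^{n-1}Y$. Indeed, $f_\sigma$ lies in the closed normal subgroup generated by $y$. The $Y$-linear part is additive on this subgroup, and it is $x^aYx^{-a}$ on $x^ayx^{-a}$. So the $Y$-linear part of $f_\sigma$ is obtained by applying to $Y$ a power series in the operator $u\mapsto xux^{-1}-u$, and the lowest term of this operator is $\ad X$.

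\begin{lem}\label{Lbracket}
Let $\psi\in\fh_m$ and $\phi\in\fh_n$ be non-zero, with $a=\run\psi\geq1$ and $b=\run\phi\geq1$.
\begin{enumerate}
\item Modulo monomials beginning with fewer than $a+b$ letters $X$, we have
\[
L_\psi\phi\equiv-X^{a+b}\hd\psi\cdot\hd\phi,\qquad\{\psi,\phi\}\equiv-X^{a+b}[\hd\psi,\hd\phi].
\]
\item If $\psi,\phi$ are of type I and $m\not\equiv n\pmod p$, then $\{\psi,\phi\}$ is of type II.
\item If $\psi$ is of type I and $\phi$ is of type II, then $\{\psi,\phi\}$ is of type II.
\end{enumerate}
\end{lem}
\begin{proof}
Apply $L_\psi$ to a monomial $X^cYu$ with $c\leq b$. Each resulting monomial begins with at most $\max(a,b)$ letters $X$, except for those of $-X^c\psi Yu$. This proves part 1. Part 3 follows from it, because $\ad Y$ preserves the degree in $X$ and its kernel is $\FF_p[Y]$.

For part 2, put $i=m-1$ and $j=n-1$. We may assume that the $Y$-linear parts of $\psi,\phi$ are $(\ad X)^iY$ and $(\ad X)^jY$. Represent $X^kYX^{k'}YX^{k''}$ by the commutative monomial $x_0^kx_1^{k'}x_2^{k''}$. The $Y$-quadratic part of $L_\psi\phi$ is then
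\[
(x_0-x_1)^i(x_1-x_2)^j+(x_0-x_2)^j\bigl((x_1-x_2)^i-(x_0-x_1)^i\bigr).
\]
Subtract the same expression with $i,j$ exchanged, and put $x_2=0$. The result is
\[
x_1^j\bigl((x_0-x_1)^i-x_0^i\bigr)-x_1^i\bigl((x_0-x_1)^j-x_0^j\bigr)-x_0^j(x_0-x_1)^i+x_0^i(x_0-x_1)^j .
\]
Modulo $x_1^2$ this is $(i-j)x_0^{i+j-1}x_1$. So $X^{i+j-1}YXY$ occurs in $\{\psi,\phi\}$. By part 1, no monomial of $\{\psi,\phi\}$ begins with $X^{i+j}$. Hence $\run\{\psi,\phi\}=i+j-1\geq1$, and $YXY$ occurs in $\hd\{\psi,\phi\}$.
\end{proof}

\subsection{Characteristic $2$}
\begin{thm}\label{Tch2}
If $p=2$, every $n\geq1$ is realized or is a power of $2$. Hence the image of $d_{n+1}$ in the row $n$ is non-zero for every $n\geq1$.
\end{thm}
\begin{proof}
Choose $\gamma\in G$ with $\lambda_\gamma=5$. We have $x^5\equiv x$ modulo $J^4$, and $(5^2-1)/24=1$. By (G3), $\gamma$ has level $\geq2$, with $\eps=0$ and leading term $\psi_2=[X,Y]$. Complex conjugation has level $\geq1$ and symbol $\nabla_1$. Its commutator with $\gamma$ has the leading term
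\[
\psi_3=\nabla_1\psi_2=[X^2,Y]+[X,Y^2]\in\fh_3 .
\]
Both $\psi_2$ and $\psi_3$ are of type I. By Lemma \ref{Lbracket} (2) and (3), there is an element of type II in $\fh_{5+2i+3j}$ for all $i,j\geq0$. So $3$, $5$ and all $n\geq7$ are realized. Finally, the square of the commutator has the leading term $L_{\psi_3}\psi_3$ at level $6$, which is non-zero by Lemma \ref{Lbracket} (1).
\end{proof}

\subsection{Odd characteristic}
In this subsection $p$ is odd. Put $L=\QQ(\mu_{p^\infty})$ and $G_L=\ker\lambda$. We need two more known facts.
\begin{enumerate}
\item[(G4)] There are a primitive $p$-th root of unity $\zeta$ and an identification $\mu_p\cong\FF_p$ with the following property. Let $\kappa_a:G_L\to\FF_p$ be the Kummer character of $1-\zeta^a$. For $\sigma\in G_L$ and $1\leq j\leq p-1$, the coefficient of $X^jY$ in $f_\sigma$ is $\sum_{a=1}^{p-1}\binom aj\kappa_a(\sigma)$.
\item[(G5)] For odd $n$ with $3\leq n\leq p-2$, the element
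\[
u_n=\prod_{a=1}^{p-1}(1-\zeta^a)^{a^{n-1}}
\]
is a $p$-th power in $\QQ(\zeta)$ if and only if the $\omega^{p-n}$-eigenspace of the $p$-class group of $\QQ(\zeta)$ is non-zero, where $\omega$ is the Teichm\"uller character. This eigenspace is zero for $n=3$ and for $n=5$.
\end{enumerate}
Fact (G4) is the reduction modulo $p$ of the description of $f_\sigma$ by Kummer characters in \cite{iharaICM,NW}. Namely, in the abelianized fundamental group of the cover $\mathbb{P}^1-(\{0,\infty\}\cup\mu_p)$, the coefficient of $x^ayx^{-a}$ in $f_\sigma$ is $\kappa_a(\sigma)$ modulo $p$ for $a\neq0$, and $X^jY$ has the coefficient $\binom aj$ in $x^aYx^{-a}$. For the criterion in (G5), see \cite[Section 8.3 and Theorem 15.7]{washington}. The vanishing for $n=3$ is due to Kurihara \cite{kurihara}. For $n=5$ it follows by his method from the theorem $K_8(\ZZ)=0$ of \cite{DEKM}. Under Vandiver's conjecture for $p$, all these eigenspaces are zero.

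Fix $\tau\in G$ such that $\chi=\lambda_\tau\bmod p$ generates $\FF_p^\times$. For $\sigma$ of level $\geq j$, choose an integer $e\equiv\chi^j$ and put
\[
\sigma^{\langle j\rangle}=\tau\sigma\tau^{-1}\sigma^{-e}.
\]
By Lemma \ref{Lsymbol} (2), this element has level $\geq j+1$. This way of moving an element deeper into a filtration is taken from Sharifi \cite{sharifi}.

\begin{lem}\label{LtypeI}
\begin{enumerate}
\item Let $n$ be odd. Suppose either that $n=p$, or that $3\leq n\leq p-2$ and $u_n$ is not a $p$-th power in $\QQ(\zeta)$. Then $\fh_n$ contains an element of type I.
\item If $\fh_n$ contains an element of type I and $n\not\equiv1\pmod p$, then so does $\fh_{n+p-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Define $u_p$ by the formula in (G5). It equals $p$ modulo $p$-th powers, so it is not a $p$-th power in $\QQ(\zeta)$. In both cases of part 1, the class of $u_n$ modulo $p$-th powers is therefore non-trivial, and it lies in the eigenspace of the even character $\omega^{1-n}$. The classes which become trivial in $L$ are the powers of $\zeta$, on which the action is by the odd character $\omega$. So the Kummer character $\kappa=\sum_aa^{n-1}\kappa_a$ of $u_n$ is non-zero on $G_L$. By equivariance of the Kummer pairing, $\kappa(\tau\sigma\tau^{-1})=\chi^n\kappa(\sigma)$.

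Choose $\sigma\in G_L$ with $\kappa(\sigma)\neq0$. It has level $\geq2$. Replace $\sigma$ by $\sigma^{\langle j\rangle}$ for $j=2,\dots,n-1$ in turn. Each step multiplies $\kappa(\sigma)$ by $\chi^n-\chi^j$, which is non-zero since $0<n-j<p-1$. We obtain $\sigma\in G_L$ of level $\geq n$ with $\kappa(\sigma)\neq0$. The coefficient of $X^jY$ in $f_\sigma$ vanishes for $1\leq j<n-1$. Expand $a^{n-1}$ in the binomial coefficients $\binom aj$ and use (G4). This shows that the coefficient of $X^{n-1}Y$ is $\kappa(\sigma)/(n-1)!\neq0$.

For part 2, start from $\gamma\in G$ with $\lambda_\gamma=1+p$, which has level $\geq2$. Replace $\gamma$ by $\gamma^{\langle j\rangle}$ for $j=2,\dots,p-2$ in turn. Each step raises $\lambda_\gamma$ to a power prime to $p$. We obtain $\gamma$ of level $\geq p-1$ with $\lambda_\gamma\not\equiv1\pmod{p^2}$. Its symbol is $L_\psi+\eps\nabla_{p-1}$ with $\eps\neq0$. For $\phi\in\fh_n$, Lemma \ref{Lsymbol} (3) gives
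\[
\{\psi,\phi\}+\eps\nabla_{p-1}\phi\in\fh_{n+p-1}.
\]
The first term has no $Y$-linear part. The coefficient of $X^{n+p-2}Y$ in the second is $\eps(n-1)$ times the coefficient of $X^{n-1}Y$ in $\phi$.
\end{proof}

\begin{thm}\label{Todd}
Let $p$ be odd. The integer $n\geq1$ is realized or is a power of $p$ in each of the following cases.
\begin{enumerate}
\item $n\notin\{2,4,6,7,9,10,12,15\}$.
\item $p$ satisfies Vandiver's conjecture and $n\notin\{2,4,6\}$.
\item $p=3$ and $n\neq4$.
\end{enumerate}
In these cases the image of $d_{(p-1)n+1}$ in the row $n$ is non-zero.
\end{thm}
\begin{proof}
There are elements of type I in $\fh_3$ and $\fh_5$. For $p\geq5$ this follows from (G5) and Lemma \ref{LtypeI} (1). For $p=3$, part 1 of that lemma gives the degree $3$, and part 2 then gives the degrees $5$ and $7$. By Lemma \ref{Lbracket}, there is an element of type II in $\fh_{8+3i+5j}$ for all $i,j\geq0$. These degrees are $8$, $11$, $13$, $14$ and all $n\geq16$. This proves case 1.

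If $\fh_7$ also contains an element of type I, we get elements of type II in the degrees $8=3+5$, $10=3+7$ and $12=5+7$. Bracketing repeatedly with the element of degree $3$, we realize all $n\geq10$.

Assume Vandiver's conjecture for $p$. For $p\geq11$, Lemma \ref{LtypeI} (1) gives elements of type I in the degrees $7$ and $9$. For $p=7$ it gives the degree $7$, and part 2 gives $9=3+6$. For $p=5$, part 2 gives $7=3+4$ and $9=5+4$. For $p=3$ we already have the degree $7$, and $9$ is a power of $p$. This proves case 2, and also case 3 except for $n=2,6$.

Let $p=3$ and choose $\gamma$ with $\lambda_\gamma=4$. The number $(4^2-1)/24$ is a $3$-adic unit. So $\gamma$ has level $\geq2$ and leading term $\psi=cC$, where $C=[X,Y]$ and $c\neq0$. Thus $2$ is realized. The symbol of $\gamma$ is $S=L_\psi+\eps\nabla_2$. Consider the quotient of $\FF_3\langle X,Y\rangle$ in which $C$ is made central, that is, the enveloping algebra of the Heisenberg Lie algebra. There $X^3$ and $Y^3$ are central. The derivation $\partial_\psi+\eps\nabla_2$ sends $X$ and $Y$ to elements which are central in the quotient. So it descends to the quotient and kills $C$ there. Hence the leading term $S^3(1)$ of $\gamma^3$ has the image $c^3C^3\neq0$, and $6$ is realized.
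\end{proof}

\begin{rem}\label{Rrank}
For each $p$, the rank of $d_{(p-1)n+1}$ into the row $n$ grows at least exponentially as $n$ runs through the integers which are not powers of $p$. By Theorem \ref{Trealized}, this rank is at least $\dim\fh_n$. Take $\psi\in\fh_a$ of type I and $\phi\in\fh_b$ of type II, where $(a,b)=(2,5)$ if $p=2$ and $(a,b)=(3,8)$ otherwise. The elements $\hd\psi$ and $\hd\phi$ do not commute, so they generate a free associative algebra \cite[Section 6.7]{cohn}. By Lemma \ref{Lbracket} (1), $\dim\fh_{ai+bj}$ is at least the dimension of the part of bidegree $(i,j)$ of a free Lie algebra on two generators. Every large $n$ can be written as $ai+bj$ with $|i-j|$ bounded, and Witt's formula gives the claim.
\end{rem}

\section{Computation of $d_9$ in characteristic 3}\label{Sd9}
Throughout this section $p=3$. We obtain $d_9\neq0$ from the differential $d_5$ of Theorem \ref{Trealized}, following the pattern of Kudo's transgression theorem.

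Since $2$ is realized, there is a chain $c\in F^2\TT$ of degree $-2$ with $Dc\in F^6\TT$, whose class $z\in\EE^2_{4,2}$ is non-zero. Let $z'\in\EE^2_{9,6}$ be the class of $Dc$. It represents $\pm d^5z$.

The groups $P_s$ form a non-symmetric operad under cabling. By the shuffle map, the complexes $B_s$ form a chain operad with multiplication, and $\TT$ is its normalized Hochschild complex. So $\TT$ has an associative product, given by juxtaposition of braids. This product is commutative up to the homotopy given by the sum of the operad compositions, with signs \cite{GV}. Both operations add weights.

\begin{lem}\label{Lkudo1}
The product $z^2z'\in\EE^2_{17,10}$ persists to $\EE^9$.
\end{lem}
\begin{proof}
By the above, $\bigoplus_wH_*(F^w\TT/F^{w+4}\TT)$ is a graded commutative ring. The connecting homomorphisms
\[
\Delta:H_*(F^w\TT/F^{w+4}\TT)\to H_{*-1}(F^{w+4}\TT/F^{w+8}\TT)
\]
form a derivation with $\Delta^2=0$. The class $[c]$ has even degree, and $\Delta[c]$ has odd degree. So $\Delta([c]^2\Delta[c])=2[c](\Delta[c])^2=0$. Thus $[c]^2\Delta[c]$ lifts to the homology of $F^{10}\TT/F^{18}\TT$, and Lemma \ref{Lweight} applies.
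\end{proof}

We now use the cochain algebra $A$ of section \ref{Svanish} for $X^\bullet=\KK^\bullet$. The complex $\tot NA$ has a product, given by the shuffle map in the simplicial direction and the Alexander--Whitney map in the cosimplicial direction. The same construction gives products between the complexes $\tot N\Sym^kV$.

The groups $\EE_1^{-4,2}$ and $\EE_1^{-3,2}$ have dimensions $3$ and $2$, and $\EE_2^{-3,2}=0$ by Lemma \ref{Llow}. So $\EE_2^{-4,2}$ is one dimensional. It is spanned by $\theta=g_{13}g_{24}$, which is a $d_1$-cycle by the 3-term relation. In particular $\langle\theta,z\rangle\neq0$. By Proposition \ref{Peven}, $\theta$ is a permanent cycle.

\begin{lem}\label{Lkudo2}
There is an element $\eta\in\EE_2^{-9,6}$ which persists to $\EE_5$, with $d_5\eta=\theta$, such that $\theta^2\eta$ persists to $\EE_{10}$ and is zero there.
\end{lem}
\begin{proof}
Represent $\theta$ by a total cocycle $a=a_0+a_1+a_2$, classified by a map $V=V(2,2)\to A$. By Lemma \ref{Lfrob}, $a=Dh$ with $h=h_0+\cdots+h_6$, where $h_j$ is in position $(3+j,j)$. Let $\eta$ be the class of $h_6$. Then $d_5\eta=\theta$.

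Enlarge $NV$ to a double complex $NU$ by adjoining basis elements $h_j$ for $0\leq j\leq6$ and $\delta h_j$ for $1\leq j\leq6$. The differentials are determined by
\[
\delta h_0=a_0,\qquad dh_{j-1}=a_j-\delta h_j,\qquad dh_6=0,
\]
where $a_j=0$ for $j>2$. The map $V\to A$ extends to $U\to A$. The $\delta$-homology of $NU$ is zero. By Lemma \ref{Lsym}, the complex $\tot N\Sym^3U$ is acyclic and lies in the rows $\leq18$.

In this complex we have $D(a\cdot a\cdot h)=a\cdot a\cdot a$, and the right side comes from $\tot N\Sym^3V$. Under the quasi-isomorphism of Lemma \ref{Lsym} (2), it goes to the shuffle cube of the fundamental cycle of $K(\FF_3,2)$. The shuffle cube of a cycle of positive even degree in a simplicial commutative ring is $3!$ times its divided cube, so it is zero here. Hence $a\cdot a\cdot a=De$ with $e\in\tot N\Sym^3V$, and $e$ lies in the rows $\leq6$. By acyclicity,
\[
a\cdot a\cdot h-e=Dw
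\]
with $w$ in the rows $\leq18$.

Map this equation to $A$. The left side has total degree $-7$. Its component of highest simplicial index is in position $(17,10)$ and represents $\theta^2\eta$. The element $w$ has total degree $-8$, so its simplicial indices are at most $26=17+9$. This proves the claim.
\end{proof}

\begin{thm}\label{Td9}
In characteristic $3$, the differential $d_9:\EE_9^{-26,18}\to\EE_9^{-17,10}$ is non-zero.
\end{thm}
\begin{proof}
We shall show that $\langle\theta^2\eta,z^2z'\rangle\neq0$. Then $z^2z'$ does not persist to $\EE^{10}$ by Lemma \ref{Lkudo2}, and Lemma \ref{Lkudo1} gives $d^9(z^2z')\neq0$.

The product of $\EE_1$ shuffles the vertices of two monomials. The coproduct dual to juxtaposition cuts a monomial at the places which no edge crosses. These operations make $\EE_2$ a bialgebra \cite{turchin0}, in which $\theta$ is primitive. To compute the pairing, we take the two-fold coproduct of $\theta\cdot\theta\cdot\eta$ and evaluate it on $z\otimes z\otimes z'$. Each factor $\theta$ goes whole into one of the three places.

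The class $z'$ annihilates the multiples of $\theta$, because $\EE_2^{-5,4}=0$ by Lemma \ref{Llow}. The class $z$ lies in the same row as $\theta$. So only the terms with one $\theta$ in each of the first two places, and with $\eta$ in the third, contribute. There are two such terms. They have the same sign, since both indices of $\theta$ are even. Hence
\[
\langle\theta^2\eta,z^2z'\rangle=\pm2\langle\theta,z\rangle^2\langle\eta,z'\rangle .
\]
Finally, $\langle\eta,z'\rangle=\pm\langle d_5\eta,z\rangle=\pm\langle\theta,z\rangle\neq0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Tmain} and \ref{Tmain2}]
Parts 1, 2 and 4 of Theorem \ref{Tmain} follow from Theorem \ref{Tch2}, Proposition \ref{Peven} and Theorem \ref{Todd}, respectively. For part 3, write $r=2n+1$, and use Theorem \ref{Todd} (3) if $n\neq4$ and Theorem \ref{Td9} if $n=4$. Part 1 of Theorem \ref{Tmain2} is Theorem \ref{Tbound}, part 2 is contained in Theorems \ref{Tch2} and \ref{Todd}, and part 3 is Theorem \ref{Tdivided}.
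\end{proof}

\end{document}
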